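\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title[Boundedness versus blowup with indirect signal production]{Boundedness versus finite time blowup for a supercritical degenerate chemotaxis system with indirect signal production}
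\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully parabolic degenerate chemotaxis system with indirect signal production is studied in $\R^d$, $d\ge5$. For $2d/(d+4)<m<2-4/d$, all solutions starting below the mountain pass level of the Liapunov functional are classified: according to the sign of a virial functional, they are either global, bounded and decaying, or they blow up in finite time. No symmetry is assumed. Global bounded solutions are also obtained in the whole range $1<m<2-4/d$ when a scale invariant norm is small. The blowup proof uses virial identities along uniformly small vector fields, which are built from optimal transport maps.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.1}

Let $d\ge5$ and $m>1$. We ask which solutions to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu=\dv(\nabla u^m-u\nabla v),&&t>0,\ x\in\R^d,\\
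&\partial_tv=\Delta v-v+w,&&t>0,\ x\in\R^d,\\
&\partial_tw=\Delta w-w+u,&&t>0,\ x\in\R^d,\\
&(u,v,w)(0)=(u_0,v_0,w_0),&&x\in\R^d,
\end{aligned}\right.
\end{equation}
are global and bounded. Here $u$ is a cell density, and the cells produce their attractant $v$ through an intermediate substance $w$. The relevant exponents are
\[
m_*:=\frac{2d}{d+4},\qquad m^*:=2-\frac4d,\qquad \alpha:=\frac4{2-m},
\]
and $m_*<m<m^*$ is equivalent to $(d+4)/2<\alpha<d$. Extending work of Mimura \cite{Mim}, Hosono \& Lauren\c cot \cite[Theorem~1.2]{HL} construct global bounded weak solutions for all data when $m>m^*$, for subcritical mass when $m=m^*$, and for small data when $m_*<m<m^*$. They leave open the optimal condition in the last case, the behavior beyond it, and the range $1<m\le m_*$.

When the signal solves an elliptic equation, the second moment of $u$ leads to sharp criteria for intermediate exponents \cite{BB,CW,KNO}; see \cite{LW} for the fully parabolic Keller-Segel system. For parabolic signals this moment does not satisfy a closed identity, and the energy method of Winkler \cite{Win} relies on radial symmetry. In that setting, Mao, Liu \& Li \cite{MLL} prove finite time blowup for \eqref{sys} in a ball, with $m=1$ and very negative energy. For the Keller-Segel system, Lin \& Zhang \cite{LZ} obtain radial blowup below the least stationary energy.

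As in \cite{HL}, the initial data are non-negative and satisfy
\begin{equation}\label{data}
u_0\in L^\infty,\quad (1+|x|^2)u_0\in L^1,\quad M:=\|u_0\|_1>0,\quad v_0,w_0\in W^{2,m}\cap W^{2,\infty}.
\end{equation}
Function spaces and unlabelled spatial integrals are over $\R^d$. We set $A:=1-\Delta$ and $\|f\|_{-s}:=\|A^{-s/2}f\|_2$.

\begin{definition}\label{def}
A weak solution on $[0,T)$ is a triple $(u,v,w)$ with the following properties. The function $u\ge0$ is weakly continuous in time, has mass $M$, satisfies $u(0)=u_0$, and solves the first equation in distributions. For all $T'<T$, $u\in L^\infty((0,T')\times\R^d)$ and $\nabla u^m\in L^2((0,T')\times\R^d)$. Finally, $v$ and $w$ are given by Duhamel's formula.
\end{definition}

There is a unique maximal weak solution (Proposition~\ref{prop.wp}), whose existence time is denoted by $\Tm$. The Liapunov functional \cite{FS,Mim} is
\begin{equation}\label{L}
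\begin{split}
\cL[u,v,w]&:=\frac{\|u\|_m^m}{m-1}-\int uv+\frac{\|Av\|_2^2}2+\frac{\|w-Av\|_2^2}2\\
&\phantom{:}=\cF[u]+\frac{\|Av-A^{-1}u\|_2^2}2+\frac{\|w-Av\|_2^2}2,\qquad
\cF[u]:=\frac{\|u\|_m^m}{m-1}-\frac{\|u\|_{-2}^2}2 .
\end{split}
\end{equation}
For $m_*<m<m^*$, the derivative of $\cF$ along the dilations $u_\lambda:=\lambda^du(\lambda\,\cdot)$ at $\lambda=1$ is
\[
\cQ[u]:=d\|u\|_m^m-\frac{d-4}2\|u\|_{-2}^2-2\|u\|_{-3}^2 .
\]
In the spirit of Payne \& Sattinger \cite{PS}, we define
\[
L_M:=\inf\{\cF[u]\,:\,0\le u\in L^1\cap L^m,\ \|u\|_1=M,\ \cQ[u]=0\}.
\]

\begin{theorem}\label{thm.main}
Let $d\ge5$ and $m_*<m<m^*$. Assume \eqref{data} and $\cL[u_0,v_0,w_0]<L_M$. Then $\cQ[u_0]\ne0$ and the following holds.
\begin{itemize}
\item[\textbf{(a)}] If $\cQ[u_0]>0$, then $\Tm=\infty$,
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{2,\infty}}+\|w(t)\|_{W^{1,\infty}}\big)<\infty,
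\end{equation}
and $\|u(t)\|_p\to0$ as $t\to\infty$ for all $p\in(1,\infty)$.
\item[\textbf{(b)}] If $\cQ[u_0]<0$, then $\Tm<\infty$ and $\limsup_{t\to\Tm}\|u(t)\|_m=\infty$.
\end{itemize}
Moreover, every solution along which $\cL$ takes a non-positive value blows up in finite time.
\end{theorem}

The level $L_M$ is the exact height of the barrier between the two regimes. Indeed, for $0\le u\in C_c^\infty$ of mass $M$, the curve $\lambda\mapsto(u_\lambda,A^{-2}u_\lambda,A^{-1}u_\lambda)$ joins data of type (a) to data of type (b). By Lemma~\ref{lem.well} and density, its maximal energy can be made arbitrarily close to $L_M$.

To compare with \cite{HL}, put
\[
\varkappa:=\frac{m^*-m}{m-1},\qquad c_m:=\frac1{m-1}-\frac d{d-4}>0,\qquad Z_M:=M^m\Big[\frac{2dM^{m-2}}{(d-4)K_m^2}\Big]^{1/\varkappa},
\]
where $K_m^2$ is the best constant in $\int u(-\Delta)^{-2}u\le K_m^2\|u\|_m^{m(1+\varkappa)}$ for probability densities. After undoing the normalization of the mass, the supercritical case of \cite[Theorem~1.2]{HL} is proved under the two conditions
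\begin{equation}\label{old}
\|u_0\|_m^m<Z_M,\qquad \cL[u_0,v_0,w_0]<c_mZ_M .
\end{equation}
The second one is missing from the statement of that theorem, but it is assumed in \cite[Corollary~2.4]{HL}, on which the proof rests. We show that some condition on $(v_0,w_0)$ is necessary.

\begin{proposition}\label{prop.cmp}
Let $d\ge5$ and $m_*<m<m^*$.
\begin{itemize}
\item[(i)] If $\|u_0\|_m^m\le Z_M$, then $\cQ[u_0]>0$. In addition, $L_M>c_mZ_M$ for all $M$, and $\inf_{M>0}L_M>0$, whereas $Z_M\to0$ as $M\to\infty$.
\item[(ii)] There are data satisfying \eqref{data} and $\|u_0\|_m^m<Z_M$ for which $\Tm<\infty$.
\end{itemize}
\end{proposition}

Thus (a) contains \eqref{old} and raises the admissible energy, by a factor which is unbounded as $M\to\infty$, while (b) shows that no other solution below $L_M$ is global. Our last result removes the restriction $m>m_*$ from the existence theory.

\begin{theorem}\label{thm.small}
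Let $d\ge5$, $1<m<m^*$ and $p_c:=d(2-m)/4$. There is $\e_0=\e_0(d,m)>0$ such that, if \eqref{data} holds and
\[
e^{\|\Delta v_0\|_\infty+\|\Delta w_0\|_\infty}\|u_0\|_{p_c}\le\e_0,
\]
then $\Tm=\infty$ and \eqref{bdd} holds.
\end{theorem}

We do not classify the solutions whose energy stays at or above $L_M$, and we make no claim on blowup for $m\le m_*$.

Most of the work goes into (b). The signal solves $\partial_t^2v+2A\partial_tv+A^2v=u$. In the virial identity for the field $x$, the time derivatives produce errors that are too large to force blowup in finite time. However, since the mass is finite, a large signal has its energy on a thin set, of codimension roughly $\alpha$. We therefore replace $x$ by a \emph{uniformly small} field $\xi$ with $0\le\nabla\xi\le\Id$, whose divergence is essentially at least $\alpha$ on that set. The term $\partial_t^2v$, which is specific to indirect production, requires in addition some regularity of $\xi$ in time. For $d\ge7$ we freeze $\xi$ on intervals chosen by a stopping time argument. For $d\in\{5,6\}$ we let $\xi$ move with the cells.

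The link between the dimension of a measure and the rank of a tensor with controlled divergence is studied in \cite{ADHR}, and small Lipschitz fields with prescribed divergence on singular sets are constructed in \cite{DM}. Testing such tensors with Brenier maps is an idea of Serre \cite{Ser}. The quantitative statement needed here is Lemma~\ref{lem.A1}.

Section~\ref{sec.2} contains the existence and boundedness results. The virial inequalities are derived in Section~\ref{sec.3} and applied in Section~\ref{sec.4}. The vector fields are constructed in the appendix.

\section{Global existence and boundedness}\label{sec.2}

\subsection{Well-posedness and the Liapunov functional}

Let $1<m<m^*$ and $\pi(u):=mu^{m-1}/(m-1)$. Duhamel's formula reads $v=v^0+V$ with
\begin{equation}\label{duh}
v^0(t):=e^{-tA}(v_0+tw_0),\qquad V(t):=\int_0^t\sigma e^{-\sigma A}u(t-\sigma)\,d\sigma\ge0 .
\end{equation}
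By maximal regularity, applied twice, $V_{tt}+2AV_t+A^2V=u$ with each term in $L^2_{loc}([0,\Tm),L^2)$, and
\begin{equation}\label{mr}
\int_0^T\|V\|_{W^{4,a}}^s\,dt\le C(a,s)\int_0^T\|u\|_a^s\,dt,\qquad 1<a,s<\infty,
\end{equation}
with a constant independent of $T$. We write $\cL(t)$ for $\cL[u(t),v(t),w(t)]$.

\begin{proposition}\label{prop.wp}
There is a unique maximal weak solution, and $\|u\|_\infty$ is unbounded if $\Tm<\infty$. Moreover, $u\in C([0,\Tm),L^m)$ and
\begin{equation}\label{en}
\cL(t)+\int_0^t\Big(\int u|\nabla(\pi(u)-v)|^2+2\|v_t\|_{H^1}^2\Big)ds=\cL(0).
\end{equation}
\end{proposition}

\begin{proof}
Let first $v$ be given, with $\nabla v\in L^\infty((0,T),W^{1,\infty})$. The classical theory of the porous medium equation with drift, based on non-degenerate approximation (see \cite{BH,Vaz}), provides a solution $u$ to the first equation as in Definition~\ref{def}. It obeys the comparison principle, and
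\begin{equation}\label{linf}
\|u(t)\|_\infty\le\|u_0\|_\infty\exp\int_0^t\|\Delta v\|_\infty\,ds .
\end{equation}
For any solution in this class and $p>1$, $(u^{p-1}-\e)_+$ is a Lipschitz function of $u^m$, hence an admissible test function. Letting $\e\to0$ gives
\begin{equation}\label{lp}
\frac d{dt}\|u\|_p^p+\frac{4mp(p-1)}{(p+m-1)^2}\big\|\nabla u^{(p+m-1)/2}\big\|_2^2=-(p-1)\int u^p\Delta v .
\end{equation}
The case $p=m$ shows that $\sqrt u\,\nabla\pi(u)\in L^2$. Hence $u$ is absolutely continuous for the Wasserstein distance $\cW$, with velocity $-\nabla(\pi(u)-v)$. As $\|u\|_m^m$ is displacement convex, it is absolutely continuous in time \cite[Section~10.1.2]{AGS}, so that $u$ is continuous in $L^m$. Displacement convexity and \cite[Theorem~8.4.7]{AGS} also give, for two solutions with drifts $v_1$ and $v_2$,
\begin{equation}\label{stab}
\frac d{dt}\cW(u_1,u_2)\le\|\nabla^2v_1\|_\infty\cW(u_1,u_2)+\|u_2\|_\infty^{1/2}\|\nabla(v_1-v_2)\|_2 .
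\end{equation}

We now argue as in \cite{CLM}. Let $v_i$ be given by \eqref{duh} with sources $\bar u_i$ of mass $M$, bounded by $B$. Then $\|v_i\|_{W^{2,\infty}}\le C(1+B)$. Loeper's inequality $\|\bar u_1-\bar u_2\|_{\dot H^{-1}}\le B^{1/2}\cW(\bar u_1,\bar u_2)$ \cite{Loe} gives
\[
\|\nabla(v_1-v_2)(t)\|_2\le CB^{1/2}\int_0^t\cW(\bar u_1,\bar u_2)\,ds .
\]
By \eqref{linf} and \eqref{stab}, $\bar u\mapsto u$ is a contraction on the set of $\cW$-continuous curves bounded by $B=2\|u_0\|_\infty$, for a short time. The same estimates yield uniqueness, and continuation as long as $u$ is bounded. Finally, \eqref{en} follows from \eqref{lp} with $p=m$, the first equation tested with $v$, and $v_{tt}+2Av_t+A^2v=u$ tested with $v_t$.
\end{proof}

\subsection{$L^p$- and $L^\infty$-estimates}

\begin{lemma}\label{lem.bdd}
If $\|u\|_{p_0}$ is bounded on $[0,\Tm)$ for some $p_0\in(p_c,d/2)$, then $\Tm=\infty$ and \eqref{bdd} holds. This applies to $p_0=m$ when $m>m_*$.
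\end{lemma}

\begin{proof}
Since $p_0>p_c$, we can fix $p>s>d/2$ such that $m-1+2p_0/d>1-p_0/s$. For $T<\Tm$ let $S:=1+\sup_{[0,T]}\|u\|_p^p$. By \eqref{duh} and interpolation between $L^{p_0}$ and $L^p$,
\[
\|\Delta v(t)\|_\infty\le C+C\int_0^te^{-\sigma}\sigma^{-d/(2s)}\|u(t-\sigma)\|_s\,d\sigma\le CS^{e_1},\qquad e_1:=\frac{1-p_0/s}{p-p_0}.
\]
The Sobolev and H\"older inequalities give
\[
\big\|\nabla u^{(p+m-1)/2}\big\|_2^2\ge c\|u\|_p^{p(1+e_2)},\qquad e_2:=\frac{m-1+2p_0/d}{p-p_0}>e_1 .
\]
Thus \eqref{lp} implies $S^{e_2}\le CS^{e_1}$, so that $\|u\|_p$ and $\|\Delta v\|_\infty$ are bounded on $[0,\Tm)$. The Moser-Alikakos iteration applied to \eqref{lp} then bounds $\|u\|_\infty$; see \cite{Ali} or the proof of \cite[Lemma~2.8]{HL}. The bounds on $v$ and $w$ follow from Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.small}]
Note that $1<p_c<d/4$. Let $p\in\{p_c,d/3\}$, $a:=d(p+1)/(d+2)\in(1,d/2)$ and $q:=d(p+m-1)/(d-2)$. By the H\"older and Sobolev inequalities and \eqref{mr},
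\[
\int_0^T\!\!\int u^p|\Delta V|\le C\int_0^T\|u\|_a^p\|V\|_{W^{4,a}}\le C\int_0^T\|u\|_a^{p+1}\le C\int_0^T\|u\|_{p_c}^{2-m}\|u\|_q^{p+m-1}.
\]
If $\|u\|_{p_c}\le2\e_0$ on $[0,T]$ and $\e_0$ is small, the gradient term in \eqref{lp} absorbs this quantity. Since $\int_0^\infty\|\Delta v^0\|_\infty dt\le\|\Delta v_0\|_\infty+\|\Delta w_0\|_\infty=:b_0$, Gronwall's lemma gives $\|u\|_p\le e^{b_0}\|u_0\|_p$ on $[0,T]$. In particular $\|u\|_{p_c}\le\e_0$ there. By continuity both bounds hold on $[0,\Tm)$, and Lemma~\ref{lem.bdd} applies with $p_0=d/3$.
\end{proof}

\subsection{The potential well}

From now on $m_*<m<m^*$. Then
\begin{equation}\label{emb}
\|f\|_{-s_0}\le C\|f\|_m,\qquad s_0:=d/m-d/2<2 .
\end{equation}
We shall use the identities
\begin{align}
\cF[u]&=c_m\|u\|_m^m+\frac{\cQ[u]+2\|u\|_{-3}^2}{d-4},\label{id1}\\
d(m-1)\cF[u]-\cQ[u]&=\frac{d(m^*-m)}2\|u\|_{-2}^2+2\|u\|_{-3}^2=:\mathcal H[u].\label{id2}
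\end{align}

\begin{lemma}\label{lem.well}
We have $\inf_ML_M>0$. Let $0\le u\in L^1\cap L^m$ have mass $M$. Then $\lambda\mapsto\cQ[u_\lambda]$ has a single zero $\lambda_*$, at which $\cF[u_\lambda]$ is maximal. Moreover,
\begin{align}
\cQ[u]<0&\ \Longrightarrow\ \cQ[u]\le-d(m-1)(L_M-\cF[u]),\label{out}\\
\cQ[u]>0&\ \Longrightarrow\ \cQ[u]\ge d\|u\|_m^m\big(1-(\cF[u]/L_M)^\varkappa\big).\label{in}
\end{align}
\end{lemma}

\begin{proof}
If $\cQ[u]=0$, then $2\|u\|_m^m\le\|u\|_{-2}^2\le C\|u\|_m^2$. As $m<2$, this and \eqref{id1} bound $L_M$ from below, independently of $M$.

Let $G_\sigma$ be the heat kernel. The kernel $B_k=\frac1{(k-1)!}\int_0^\infty\sigma^{k-1}e^{-\sigma}G_\sigma\,d\sigma$ of $A^{-k}$ is radially decreasing, so $\mathcal H[u_\lambda]$ increases with $\lambda$. Also $-x\cdot\nabla B_2=\frac12|x|^2B_1=\frac12|x|^{4-d}\Psi(|x|)$, where $\Psi(r):=\int_0^\infty e^{-r^2\sigma}G_\sigma(\mathbf e)\,d\sigma$, $|\mathbf e|=1$, is decreasing. Hence
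\begin{equation}\label{fib}
\cQ[u_\lambda]=\lambda\frac d{d\lambda}\cF[u_\lambda]=d\lambda^{d(m-1)}\|u\|_m^m-\lambda^{d-4}\mathcal J(\lambda),
\end{equation}
where
\[
\mathcal J(\lambda):=\frac14\iint\frac{\Psi(|x-y|/\lambda)}{|x-y|^{d-4}}u(x)u(y)\,dxdy
\]
is positive and increases strictly to $\frac{d-4}2\int u(-\Delta)^{-2}u$. Since $d-4>d(m-1)$, the claim on $\lambda_*$ follows.

If $\cQ[u]<0$, then $\lambda_*<1$ and $\mathcal H[u]\ge\mathcal H[u_{\lambda_*}]\ge d(m-1)L_M$, which is \eqref{out}. If $\cQ[u]>0$, then $\lambda_*>1$, and $\mathcal J(\lambda_*)\ge\mathcal J(1)$ gives $1-\cQ[u]/(d\|u\|_m^m)\le\lambda_*^{-d(m^*-m)}$. By \eqref{id2}, $\lambda^{-d(m-1)}\cF[u_\lambda]$ is decreasing, so $L_M\le\lambda_*^{d(m-1)}\cF[u]$. This proves \eqref{in}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cmp}(i)]
By \eqref{fib},
\[
\cQ[u]>d\|u\|_m^m-\tfrac{d-4}2K_m^2M^2\big(M^{-m}\|u\|_m^m\big)^{1+\varkappa},
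\]
and the right-hand side is non-negative if $\|u\|_m^m\le Z_M$. Along a minimizing sequence for $L_M$ we thus have $\|u\|_{-2}^2\ge2\|u\|_m^m>2Z_M$, and $\|u\|_m$ is bounded by \eqref{id1}. By \eqref{emb} and interpolation, $\|u\|_{-3}$ stays away from zero, and \eqref{id1} gives $L_M>c_mZ_M$. Finally, $Z_M$ is a multiple of $M^{(2-m-4m/d)/(m^*-m)}$, and this exponent is negative for $m>m_*$.
\end{proof}

\section{Virial inequalities}\label{sec.3}

In this section the solution is assumed to be \emph{global}, with no condition on its energy. Positive constants $C$ and $c$, including those in $O(\cdot)$, depend only on $d$, $m$ and the data. With $V$ from \eqref{duh}, we set
\begin{gather*}
P:=\|u\|_m^m,\qquad I:=\int uV,\qquad K:=\|AV\|_2^2,\qquad X:=P+I+K+\|V\|_{W^{4,m}}^m,\\
\cD:=\int u|\nabla(\pi(u)-v)|^2+\int u|\nabla(\pi(u)-V)|^2+\|V_t\|_{H^1}^2,\\
Y(t):=\int_0^tX\,ds,\qquad y(t):=\int_0^t\cD\,ds .
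\end{gather*}
By \eqref{duh}, $AV$ and $V_t$ are bounded in $L^1$, $v^0$ decays exponentially in $W^{2,\infty}$, and $v^0_t\in L^2((0,\infty),H^1)$. Hence $y(t)\le C+C(\cL(0)-\cL(t))$ by \eqref{en}, and
\begin{equation}\label{E}
E:=\frac P{m-1}-I+\frac K2\le\cL+C\le C-cy,\qquad\text{so that}\qquad y\le C(1+X).
\end{equation}
Our aim is to estimate, for integers $j\le d$, the quantities
\[
\cV_j:=j\Big(\frac I2-P\Big)-2\|\Delta V\|_2^2-2\|\nabla V\|_2^2 .
\]
Expressing $P$ through $E$, we find
\begin{equation}\label{coer}
\cV_j\ge2\Big(\frac j\alpha-1\Big)K-j(m-1)E+j\Big(\frac32-m\Big)(I-K).
\end{equation}

\subsection{Consequences of mass conservation}

We fix an inhomogeneous orthogonal basis $(\psi_q)$ of compactly supported wavelets of class $C^5$ \cite{Mey}. Each $\psi_q$ has a scale $\ell_q\in\{1,\frac12,\frac14,\dots\}$ and a center $x_q$, with $\operatorname{supp}\psi_q\subset B(x_q,C_0\ell_q)$, $\|\psi_q\|_2^2=\ell_q^d$ and $|\nabla^i\psi_q|\le C\ell_q^{-i}$. The supports of a given scale have bounded overlap. For $f=\sum f_q\psi_q$, $1\le p<\infty$ and integers $0\le n\le5$,
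\begin{equation}\label{wav}
\Big(\ell^d\sum_{\ell_q=\ell}|f_q|^p\Big)^{1/p}\le C\ell^n\|f\|_{W^{n,p}},\qquad \sum_q\ell_q^{d-4}f_q^2\le C\|f\|_{H^2}^2 .
\end{equation}
We write $V(t)=\sum c_q(t)\psi_q$ and set
\[
\beta:=\max\{2,\alpha-4\},\qquad g:=\tfrac12uV-u^m .
\]

\begin{lemma}\label{lem.basic}
There is $\theta\in(0,1)$ such that
\begin{gather}
\ell^d\sum_{\ell_q=\ell}|c_q|\le C\ell^4,\label{l1}\\
\|V\|_2\le CK^{\frac12-\frac1\beta},\qquad\|V_t\|_2^2\le C\cD^{\frac d{d+2}},\qquad\|g_-\|_1\le C\cD^\theta .\label{basic}
\end{gather}
If $d\le6$, then also $\|\nabla V\|_2\le CK^{1/32}$.
\end{lemma}

\begin{proof}
By \eqref{duh} and \eqref{wav}, the left-hand side of \eqref{l1} is at most
\[
C\int_0^\infty\sigma e^{-\sigma}\min\{1,\ell^5(1+\sigma^{-5/2})\}\,d\sigma\le C\ell^4 .
\]
The part $V_\ell$ of $V$ of scale $\ell$ therefore satisfies
\[
\|V_\ell\|_2+\ell\|\nabla V_\ell\|_2\le C\min\{\ell^{4-d/2},\ell^2K^{1/2}\}\le C\ell^{2-(d-4)/\beta}K^{1/2-1/\beta}.
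\]
This is summable over $\ell$ because $\beta>(d-4)/2$. For $d\le6$ we also get $\|\nabla V_\ell\|_2\le C\min\{1,\ell K^{1/2}\}\le C\ell^{1/16}K^{1/32}$. The bound on $V_t$ is Nash's inequality.

Let $\zeta:=(\pi(u)-V)_+^{1/(m-1)}$. Young's inequality gives
\[
g=\tfrac{2-m}{2(m-1)}u^m-\tfrac12u(\pi(u)-V)\ge-C\zeta^m .
\]
Since $V\ge0$, we have $\zeta\le Cu$. Thus $\|\zeta\|_1\le C$ and $\|\nabla\zeta^{m-1/2}\|_2^2\le C\cD$. The Sobolev and H\"older inequalities yield $\|\zeta\|_m^m\le C\cD^\theta$ with $\theta=d(m-1)/[2d(m-1)+2]$.
\end{proof}

\subsection{The concentrated part of the signal}

Fix $\delta:=\frac16\min\{1,2\alpha-4-d\}>0$. Given parameters $N\ge1$ and $\e\in(0,1)$, we define
\begin{equation}\label{thr}
\lambda:=N^{-1/(\alpha-4)},\qquad\Lambda_\ell:=\e N\max\big\{(\lambda/\ell)^\delta,(\lambda/\ell)^{\alpha-4-\delta}\big\}.
\end{equation}
An index $q$ is \emph{active} at time $t$ if $|c_q(t)|>\Lambda_{\ell_q}$. As $V$ is continuous in $L^2$ and locally in time bounded in $L^\infty$, only finitely many indices are active during a bounded time interval. Let $b_q$ be the truncation of $c_q$ to $[-\Lambda_{\ell_q},\Lambda_{\ell_q}]$, and put
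\[
b:=\sum_qb_q\psi_q,\qquad a:=V-b .
\]
Then $a(t)$ is supported in the union $\Sigma(t)$ of the supports of the active wavelets. By orthogonality, $\|a\|_2\le\|V\|_2$ and $\|a_t\|_2\le\|V_t\|_2$. For $x\in\Sigma(t)$, let $\ell(x)$ be the largest scale of an active wavelet whose support contains $x$.

\begin{lemma}\label{lem.split}
For $0\le i,i'\le3$ with $i+i'\le4$,
\begin{equation}\label{small}
\int u|b|+\int|\nabla^ib||\nabla^{i'}b|\le C\e^{2-m}(N+X).
\end{equation}
Moreover, there is a function $S$ with $\|S\|_2^2\le CK$ such that
\begin{equation}\label{pt}
|\nabla^ia(x)|+|\nabla^ib(x)|\le C\ell(x)^{2-i}S(x),\qquad x\in\Sigma,\ i\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_\ell$ be the part of $b$ of scale $\ell$, $F:=\|V\|_{W^{4,m}}$ and $m':=m/(m-1)$. By \eqref{wav} and \eqref{l1}, the norms of $\ell^i\nabla^ib_\ell$ in $L^\infty$, $L^1$ and $L^m$ are at most $C\Lambda_\ell$, $C\ell^4$ and $C\ell^4F$, respectively. Since $(\alpha-4)(2-m)=4(m-1)$, we have for $\ell<\lambda$
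\[
\|\ell^i\nabla^ib_\ell\|_{m'}\le C\Lambda_\ell^{2-m}(\ell^4F)^{m-1}=C\e^{2-m}(\ell/\lambda)^{\delta(2-m)}F^{m-1}.
\]
Consequently,
\begin{equation}\label{sums}
\sum_{\ell\ge\lambda}\|\ell^i\nabla^ib_\ell\|_\infty\le C\e N,\qquad\sum_{\ell<\lambda}\|\ell^i\nabla^ib_\ell\|_{m'}\le C\e^{2-m}F^{m-1}.
\end{equation}
This bounds $\int u|b|$. For the second integral it suffices, by symmetry, to consider the products $|\nabla^ib_\ell||\nabla^{i'}b_{\ell'}|$ with $\ell'\le\ell$. As $i'\le3$ and $i+i'\le4$, the function $\ell^{-i}\sum_{\ell'\le\ell}|\nabla^{i'}b_{\ell'}|$ has norm at most $C$ in $L^1$ and $CF$ in $L^m$. Pairing it with \eqref{sums} gives \eqref{small}.

Let $S(x):=\sup\{\ell_q^{-2}|c_q|:x\in\operatorname{supp}\psi_q\}$, so that $\|S\|_2^2\le CK$ by \eqref{wav}. The scales $\ell\le\ell(x)$ contribute at most $C\ell(x)^{2-i}S(x)$ to \eqref{pt}. The larger scales are inactive at $x$, and $\Lambda_{2\ell}\le2^{-\delta}\Lambda_\ell$. They thus contribute at most $C\ell(x)^{-i}\Lambda_{\ell(x)}$, and $\Lambda_{\ell(x)}\le\ell(x)^2S(x)$ by the definition of $\ell(x)$.
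\end{proof}

\subsection{Testing with adapted vector fields}

A bounded Lipschitz field $\xi$ is called \emph{$j$-adapted} at time $t$ if
\begin{itemize}
\item $\nabla\xi=H+O(\e)$ a.e., where $H$ is symmetric and $0\le H\le\Id$;
\item $\xi$ is smooth near $\Sigma(t)$ and, on the support of each active $\psi_q$,
\[
\tr H\ge j(1-\e),\qquad|\nabla^{1+i}\xi|\le C(\e/\ell_q)^i,\quad i\in\{1,2\}.
\]
\end{itemize}
We write $\omega:=\dv\xi$.

\begin{lemma}\label{lem.static}
Let $\cE:=\e^{(2-m)/2}(N+X)+\cD^\theta$. For a.e.\ $t$ and every $j$-adapted field $\xi$, we have $\|A(\omega a)\|_2^2\le C(N+X)$ and $\cV_j\le\mathcal R+C\cE$, where
\[
\mathcal R:=\int u\,\xi\cdot\nabla(\pi(u)-V)+\int(V_{tt}+2AV_t)\Big(\xi\cdot\nabla V+\frac{\omega a}2\Big).
\]
If $j=d$, then $|\cV_d-\mathcal R|\le C\cE$.
\end{lemma}

\begin{proof}
By \eqref{small}, $\|a\|_{H^2}^2\le C(N+X)$ and $\|b\|_{H^2}(\|a\|_{H^2}+\|b\|_{H^2})\le C\cE$. Set
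\[
e[f]:=\tfrac12|\Delta f|^2+|\nabla f|^2+\tfrac12f^2,\qquad\mathsf S[f]:=(\nabla^2f)^2+\nabla f\otimes\nabla f\ge0 .
\]
With summation over repeated indices, direct differentiation shows that
\begin{gather*}
A^2f\,\partial_if=\partial_k\big(e[f]\delta_{ik}-2\mathsf S_{ik}[f]+\partial_l\mathsf T_{ikl}[f]\big),\\
\mathsf T_{ikl}[f]:=\delta_{ik}\partial_nf\,\partial_{nl}f+\partial_if\,\partial_{kl}f-\partial_kf\,\partial_{il}f .
\end{gather*}
We take $f=V$ and test with $\xi$. By \eqref{small}, $\|\nabla\mathsf T[b]\|_1\le C\cE$. The difference $\mathsf T[V]-\mathsf T[b]$ is supported in $\Sigma$, so we may integrate it by parts once more. By \eqref{pt}, its contribution is at most
\[
C\int_\Sigma|\nabla^2\xi|(|\nabla a|+|\nabla b|)(|\nabla^2a|+|\nabla^2b|)\le C\e\int S(|\nabla^2a|+|\nabla^2b|)\le C\cE .
\]
Replacing $V$ by $a$ in $e$ and $\mathsf S$, we obtain
\begin{equation}\label{st1}
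-\int A^2V\,\xi\cdot\nabla V=\int\omega e[a]-2\int\mathsf S[a]:\nabla\xi+O(\cE).
\end{equation}
Next, \eqref{pt} gives $A(\omega a)=\omega Aa+O(\e S)$, which proves the first claim. It also gives
\[
\int\omega(Aa)^2-2\int\omega e[a]=2\int a\nabla\omega\cdot\nabla a=O(\e K).
\]
Therefore
\begin{equation}\label{st2}
\frac12\int A^2V\,\omega a=\frac12\int AV\,A(\omega a)=\int\omega e[a]+O(\cE).
\end{equation}
We insert $V_{tt}+2AV_t=u-A^2V$ and $\int u\,\xi\cdot\nabla\pi(u)=-\int\omega u^m$ in $\mathcal R$. By \eqref{small}, \eqref{st1} and \eqref{st2},
\[
\mathcal R=\int\omega g-2\int\mathsf S[a]:\nabla\xi+O(\cE),\qquad\text{while}\qquad\cV_j=j\int g-2\int\tr\mathsf S[a]+O(\cE).
\]
Now $\|g_-\|_1\le C\cE$ and $\|g_+\|_1\le X$. Outside $\Sigma$ we have $g_+\le u|b|$, whose integral is $O(\cE)$. Hence
\[
\mathcal R-\cV_j=\int_\Sigma(\tr H-j)g_++2\int_\Sigma\mathsf S[a]:(\Id-H)+O(\cE)\ge-C\cE .
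\]
If $j=d$, then $H=\Id+O(\e)$ on $\Sigma$, and both integrals are $O(\cE)$.
\end{proof}

\begin{lemma}\label{lem.time}
Let $\eta\in(0,1]$ and $\Gamma:=N+X+\eta^{-2}\cD$. Let $\chi:\R\to[0,1]$ be Lipschitz and supported in a compact interval $J\subset[0,\infty)$, with $|\chi'|\le2N^{1/\beta}$. Let $\xi(t)$ be $j$-adapted at each $t\in J$, with $|\xi|\le r$. Assume that either $\xi$ is independent of $t$, or $\nabla\xi(t)=\Id$ near $\Sigma(t)$ and $\xi$ is weakly differentiable in $t$. Then
\[
\int_J\chi\cV_j\,dt\le C\big(\e^c+r\eta+(\eta/N)^c\big)\int_J\Gamma\,dt+\int_J\!\int|V_t||\xi_t\cdot\nabla V| .
\]
For $j=d$ the same bound holds for the absolute value of the left-hand side.
\end{lemma}

\begin{proof}
In both cases $(\omega a)_t=\omega_1a_t$ with $\omega_1$ bounded, since $\omega a=da$ in the second one. We integrate the term $V_{tt}$ in $\int\chi\mathcal R\,dt$ by parts in time, and use
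\[
\int V_t\,\xi\cdot\nabla V=-\int V\dv(V_t\xi),\qquad\int V_t\,\xi\cdot\nabla V_t=-\frac12\int\omega V_t^2 .
\]
The terms with $AV_t$ are bounded by $C\|V_t\|_{H^1}\|\xi\cdot\nabla V\|_{H^1}$ and $\|V_t\|_2\|A(\omega a)\|_2$, and the first term of $\mathcal R$ by $r(M\cD)^{1/2}$. Apart from the term containing $\xi_t$, the resulting integrand is thus at most
\[
C\big(r\cD^{1/2}+\|V_t\|_2\big)\big(\Gamma^{1/2}+|\chi'|\|V\|_2\big)+C\cD^{1/2}\|\nabla V\|_2+C\|V_t\|_2^2
\]
in absolute value. By \eqref{basic}, $\cD\le\eta^2\Gamma$ and $\Gamma\ge N$,
\begin{equation}\label{gain}
\begin{gathered}
|\chi'|\|V\|_2\le C\Gamma^{1/2},\qquad\|\nabla V\|_2^2\le\|V\|_2K^{1/2}\le CN^{-1/\beta}\Gamma,\\
\|V_t\|_2^2+\cD^\theta\le C(\eta/N)^c\Gamma .
\end{gathered}
\end{equation}
The claim now follows from Lemma~\ref{lem.static}.
\end{proof}

For a compact interval $J$, let $\chi_J$ be the hat function supported in $J$ with value one at the midpoint.

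\begin{lemma}\label{lem.win}
Let $\eta\in(0,1]$, $|J|\ge N^{-1/\beta}$ and $\int_J(X+\eta^{-2}\cD)\,dt\le N|J|$. If $6\le j\le d$, then
\[
\int_J\chi_J\cV_j\,dt\le C\big(\e^c+r\eta+(\eta/N)^c\big)N|J|,\qquad r:=\e^{-5}\big(|J|\lambda^{\alpha-j}\big)^{1/(d+1-j)} .
\]
For $j=d\ge5$ the same bound holds for the absolute value, with some $r$ depending only on $d$, $m$, $\e$, $N$ and $|J|$.
\end{lemma}

\begin{proof}
Let $n_\ell$ be the number of indices of scale $\ell$ which are active at some time in $J$. By \eqref{wav}, $\sum_{\ell_q=\ell}c_q^2\le C\ell^{4-d}K$ and $\sum_{\ell_q=\ell}(c_q')^2\le C\ell^{2-d}\cD$. Therefore
\[
n_\ell\Lambda_\ell^2\le\sum_{\ell_q=\ell}\sup_Jc_q^2\le\sum_{\ell_q=\ell}\int_J\Big(\frac{c_q^2}{|J|}+2|c_qc_q'|\Big)dt\le CN\ell^{3-d}(\ell+|J|).
\]
Since $|J|\ge\lambda$, it follows from \eqref{thr} that
\[
\ell^{d+1-j}n_\ell\le C\e^{-2}|J|\lambda^{\alpha-j}\times
\begin{cases}(\ell/\lambda)^{5-j+2\delta},&\ell\ge\lambda,\\(\ell/\lambda)^{2\alpha-4-j-2\delta},&\ell<\lambda.\end{cases}
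\]
The second exponent is positive, and the first is negative when $j\ge6$. We apply Lemma~\ref{lem.A1} to the balls $B(x_q,2C_0\e^{-2}\ell_q)$ of all these indices. It provides a field which is $j$-adapted at every $t\in J$, with
\[
\|\xi\|_\infty\le C\e^{-3}\sum_\ell\ell\,n_\ell^{1/(d+1-j)}\le Cr .
\]
If $j=d=5$, the sum is still bounded in terms of $\e$, $N$ and $|J|$, as there are finitely many scales in $[\lambda,1]$. We conclude by Lemma~\ref{lem.time}.
\end{proof}

\subsection{Estimates on long time intervals}

For $T\ge1$ and $\tau\in(0,1)$, let $\chi$ be the sum of the hat functions of the intervals $[i\tau/2,i\tau/2+\tau]$, for integers $0\le i\le2T/\tau$. Then $0\le\chi\le1$, $|\chi'|\le2/\tau$, $\chi=1$ on $[\tau/2,T]$, and $\operatorname{supp}\chi\subset[0,T+\tau]$.

\begin{proposition}\label{prop.vir}
Put $\bar Y:=Y(T+\tau)+T\tau^{-\beta}$ and $\bar y:=y(T+\tau)$. There is $c_0\in(0,1)$ such that
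\begin{equation}\label{v1}
\max\Big\{\Big|\int\chi(I-K)\,dt\Big|,\ \int\chi\cV_{\lceil\alpha\rceil}\,dt\Big\}\le C\tau^{c_0}(\bar Y+\bar y).
\end{equation}
If $\alpha$ is an integer, then for all $\e\in(0,1)$,
\begin{equation}\label{v2}
\int\chi\cV_{\alpha+1}\,dt\le C\e^{c_0}(\bar Y+\e^{-12}\bar y).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $I-K$ follows from
\begin{equation}\label{IK}
\int\chi(I-K)\,dt=\iint\big(-\chi'VV_t-\chi V_t^2+2\chi V_tAV\big)\,dxdt
\end{equation}
and \eqref{gain}, with $N=\tau^{-\beta}$ and $\eta=1$.

\medskip\noindent\textbf{Step 1: $d\ge7$.} Here $\alpha>11/2$. Take $\eta=1$ for \eqref{v1} and $\eta=\e^6$ for \eqref{v2}, and let $f:=X+\eta^{-2}\cD$. Call an interval $J$ \emph{good} if $\int_Jf\,dt\le|J|^{1-\beta}$, and \emph{bad} otherwise. In the sum defining $\chi$, we repeatedly replace the hat function of each bad interval according to
\[
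\chi_{[s-h,s+h]}=\tfrac12\chi_{[s-h,s]}+\chi_{[s-h/2,s+h/2]}+\tfrac12\chi_{[s,s+h]} .
\]
As $\beta>1$, all sufficiently short intervals are good, and the process stops. It gives $\chi=\sum_J\kappa_J\chi_J$ with distinct good intervals. Evaluating at midpoints shows that $0\le\kappa_J\le1$. We claim that
\begin{equation}\label{pack}
\sum_J|J|^{1-\beta}\le CT\tau^{-\beta}+C\int_0^{T+\tau}f\,dt .
\end{equation}
The initial intervals account for the first term. Every other interval is one of the three children of a bad one, so it suffices to sum over the bad intervals encountered. Going through these from the shortest to the longest, select each one which is disjoint from those already selected. Every bad interval then meets a selected interval $J'$ which is not longer, and $J'$ meets at most five intervals of the construction of each length $2^k|J'|$, $k\ge0$. The sum over the bad intervals is thus at most $C\sum_{J'}|J'|^{1-\beta}\le C\int_0^{T+\tau}f\,dt$, which proves \eqref{pack}.

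On each good interval we apply Lemma~\ref{lem.win} with $N=|J|^{-\beta}$. Let first $j=\lceil\alpha\rceil\ge6$. If $\alpha\ge6$, then $|J|\lambda^{\alpha-j}=\lambda^{\alpha+1-j}$. If $\alpha<6$, then $|J|\lambda^{\alpha-j}\le N^{-1/2+1/3}$. In both cases $r\le\e^{-5}N^{-c}$. Taking for $\e$ a small power of $1/N$, we obtain $\int\chi_J\cV_j\,dt\le C\tau^c|J|^{1-\beta}$. If $\alpha$ is an integer and $j=\alpha+1\le d$, then $|J|=\lambda$ and $r\eta=\e$, so $\int\chi_J\cV_j\,dt\le C\e^c|J|^{1-\beta}$. Summing with \eqref{pack} gives \eqref{v1} and \eqref{v2}.

\medskip\noindent\textbf{Step 2: $d\in\{5,6\}$.} Now $d-1<\alpha<d$, so only \eqref{v1} with $\lceil\alpha\rceil=d$ has to be proved. Let $N:=\tau^{-\beta}$, $\eta:=1$, $\e:=\lambda^{\delta/2}$ and $r:=C_1\lambda^{\delta/2}$, with $C_1$ chosen below. Extend $u$ by $u_0$ and $\cD$ by zero to negative times, and set
\[
\nu(t):=\int_0^\infty k(\sigma)u(t-\sigma)\,d\sigma,
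\]
where $k$ is the probability density proportional to $\sigma^{\delta-1}e^{-\sigma}$. Let $\xi_i(t,x_i)$ be the function given by Lemma~\ref{lem.A2} for the $i$-th marginal of $\nu(t)$, and $\xi:=(\xi_1,\dots,\xi_d)$. Then $|\xi|\le Cr$ and $0\le\nabla\xi\le\Id$. By the joint convexity of $\cW^2$, for $t<t'$,
\[
\|\xi_i(t)-\xi_i(t')\|_{L^2(\R)}^2\le r\cW^2(\nu(t),\nu(t'))\le r(t'-t)\int_t^{t'}k*\cD\,ds .
\]
Hence $\int_0^{T+\tau}\|\partial_t\xi_i\|_{L^2(\R)}^2\,dt\le r\bar y$.

We claim that $\nabla\xi(t)=\Id$ near $\Sigma(t)$. Suppose that this fails near some point of $\operatorname{supp}\psi_q$, and write $\ell=\ell_q$. By Lemma~\ref{lem.A2}, $\nu(t)(B(x_q,\rho))\le C\rho/r$ for all $\rho\ge\ell$. Since $\sigma^{2-\delta}G_\sigma(x)\le C|x|^{4-d-2\delta}$, it follows from \eqref{duh} that
\[
|c_q(t)|\le C\int(\ell+|x-x_q|)^{4-d-2\delta}\nu(t,x)\,dx\le Cr^{-1}\ell^{-p},\qquad p:=d-5+2\delta .
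\]
The choice of $\delta$ gives $\delta\le p\le\alpha-4-\delta$, so that $\Lambda_\ell\ge\e N(\lambda/\ell)^p\ge\lambda^{-\delta/2}\ell^{-p}$. For $C_1$ large, $q$ is therefore inactive, which proves the claim.

Thus $\xi$ is $d$-adapted and Lemma~\ref{lem.time} applies. To bound its last term we use the trace inequality on the hyperplanes $\{x_i=\text{const}\}$ and Lemma~\ref{lem.basic}:
\begin{align*}
\int|V_t||\partial_t\xi_i||\partial_iV|&\le C\|\partial_t\xi_i\|_{L^2(\R)}\|V_t\|_2^{1/2}\|\nabla V_t\|_2^{1/2}\|\nabla V\|_2\\
&\le C\|\partial_t\xi_i\|_{L^2(\R)}\Gamma^{15/32}\le CN^{-1/32}\big(\|\partial_t\xi_i\|_{L^2(\R)}^2+\Gamma\big).
\end{align*}
Since $\e$, $r$ and $1/N$ are multiples of positive powers of $\tau$, \eqref{v1} follows.
\end{proof}

\section{Blowup and decay}\label{sec.4}

\subsection{Global solutions have finite dissipation}

\begin{proposition}\label{prop.fin}
If $\Tm=\infty$, then $Y(t)\le Ct$ for $t\ge1$, and $\int_0^\infty\cD\,dt<\infty$.
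\end{proposition}

\begin{proof}
Assume that $R(t):=Y(t)/t$ is unbounded on $[1,\infty)$, and let $\gamma:=c_0/(6\beta)$. There are times $T\ge1$ at which $R:=R(T)$ is arbitrarily large and
\[
R(T+4h)\le2R,\qquad h:=R^{-\gamma}.
\]
Otherwise, iterating $T\mapsto T+4R(T)^{-\gamma}$ would produce a bounded sequence of times along which $R$ tends to infinity. For such $T$ we have $Y(T+4h)\le3TR$. Integrating the last inequality of \eqref{E} over $(T+3h,T+4h)$ gives $y(T+3h)\le CTR^{1+\gamma}$. We choose $\tau:=R^{-1/(2\beta)}\le h$. Then the right-hand side of \eqref{v1} is at most $CTR^{1-2\gamma}$, both for the final time $T$ and for $T+2h$.

We first use the final time $T$ and $j:=\lfloor\alpha\rfloor+1>\alpha$. By \eqref{coer}, $E\le C$ and Proposition~\ref{prop.vir},
\[
\int\chi K\,dt\le C\e^{c_0}TR+C\e^{-12}y(T+h)+CTR^{1-2\gamma},\qquad\e\in(0,1).
\]
On the other hand, $P\le I/2+\|g_-\|_1\le I/2+C(1+\cD)$. Together with \eqref{mr} and \eqref{v1}, this gives
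\[
TR=Y(T)\le C\int_0^T(P+I+K)\,dt\le C\int\chi K\,dt+Cy(T+h)+CTR^{1-2\gamma}.
\]
Fixing $\e$ small and then taking $R$ large, we find $TR\le Cy(T+h)$.

We next use the final time $T+2h$ and $j:=\lceil\alpha\rceil\ge\alpha$. By \eqref{E}, \eqref{coer} and \eqref{v1},
\[
cTR^{1-\gamma}\le h\,y(T+h)\le\int\chi y\,dt\le CTR^{1-2\gamma},
\]
which is impossible for large $R$. Hence $Y(t)\le Ct$, and \eqref{E} gives $ty(t)\le\int_t^{2t}y\,ds\le Ct$.
\end{proof}

\begin{lemma}\label{lem.lim}
If $\Tm=\infty$, there are unit intervals $J_k$ with $\inf J_k\to\infty$ such that
\[
\int_{J_k}\cD\,dt\to0,\qquad\int\chi_{J_k}\cV_d\,dt\to0,\qquad\int\chi_{J_k}(I-K)\,dt\to0 .
\]
Moreover, $\|u-A^2V\|_{-2}$, $I-K$ and $\cV_d+\cQ[u]$, translated from $J_k$ to $[0,1]$, tend to zero in measure.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.fin}, there are $N>1$ and unit intervals $J_k$ going to infinity with $\int_{J_k}X\,dt\le N-1$ and $\eta_k^2:=1/k+\int_{J_k}\cD\,dt\to0$. Lemma~\ref{lem.win} with $j=d$ and $\eta=\eta_k$ gives $\limsup_k|\int\chi_{J_k}\cV_d\,dt|\le C\e^cN$ for every $\e\in(0,1)$. The third limit follows from \eqref{IK}.

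Let $z:=u-A^2V=V_{tt}+2AV_t$. Then $\int\chi_{J_k}z\,dt\to0$ in $H^{-1}$, while the first equation gives $\|z_t\|_{-d}\le C\cD^{1/2}$. Hence $\sup_{J_k}\|z\|_{-d}\to0$. By Chebyshev's inequality, it suffices to consider the times at which $X\le N'$, for arbitrary fixed $N'$. At these times $u$ and $A^2V$ are bounded in $L^m$, so $\|z\|_{-2}\to0$ uniformly by \eqref{emb} and interpolation. The remaining claims follow, since $I=K$ and $\cV_d=-\cQ[u]$ when $V=A^{-2}u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

By \eqref{L} and \eqref{en}, $\cF[u(t)]\le\cL(t)\le\cL(0)<L_M$. The continuous function $\cQ[u(t)]$ therefore never vanishes and keeps its sign.

\medskip\noindent\textbf{(a)} By \eqref{id1}, $c_m\|u(t)\|_m^m\le\cL(t)\le\cL(0)$, and Lemma~\ref{lem.bdd} gives $\Tm=\infty$ and \eqref{bdd}. Then $\cV_d$ and $\cQ[u]$ are bounded, so Lemma~\ref{lem.lim} implies $\int\chi_{J_k}\cQ[u]\,dt\to0$. By \eqref{in}, $\int\chi_{J_k}P\,dt\to0$. Hence there are $t_k\to\infty$ at which $P$, $\|u-A^2V\|_{-2}$ and $\cD$ tend to zero. By \eqref{emb} and the decay of $v^0$, we get $\cL(t_k)\to0$. As $\cL$ is monotone, $\|u(t)\|_m\to0$. The other exponents follow by interpolation.

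\medskip\noindent\textbf{(b)} By \eqref{out}, $\cQ[u(t)]\le-2\kappa$ for some $\kappa>0$ and all $t$. Assume that $\Tm=\infty$ and set $W:=\cV_d-d(\frac32-m)(I-K)$. By \eqref{E} and \eqref{coer}, $W\ge-C$. By Lemma~\ref{lem.lim}, $W\ge\kappa$ on $J_k$ outside a set whose measure tends to zero. Thus $\liminf_k\int\chi_{J_k}W\,dt\ge\kappa/2$, whereas the same lemma shows that these integrals tend to zero. Hence $\Tm<\infty$, and $\|u\|_m$ is unbounded by Lemma~\ref{lem.bdd}.

\medskip Finally, if $\cL(t_0)\le0$, then $\cL(t_0)<L_M$ and $\cQ[u(t_0)]<0$ by \eqref{id2}. The proof of (b) applies on $[t_0,\Tm)$.\qed

\subsection{Proof of Proposition~\ref{prop.cmp}(ii)}

Fix $0\le U_0\in C_c^\infty$ with mass one and $\|U_0\|_m^m<Z_1$. Let
\[
\Phi(x):=\kappa_1e^{-|x|^2}+\kappa_2\rho^{4-d}e^{-|x|^2/\rho^2},\qquad\mathcal G[U]:=\frac{\|U\|_m^m}{m-1}-\int U\Phi+\|\Delta\Phi\|_2^2,
\]
with $\kappa_1$ so large that $\pi(U_0)\le(\Phi-1)_+$. Taking first $\kappa_2>0$ and then $\rho>0$ small, we have
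\[
\mathcal G[\rho^{-d}U_0(\cdot/\rho)]\le C+C\rho^{-d(m-1)}-(c\kappa_2-C\kappa_2^2)\rho^{4-d}<0 .
\]
Let $U$ solve $\partial_sU=\dv(\nabla U^m-U\nabla\Phi)$ with $U(0)=U_0$. Then $\mathcal G[U]$ is non-increasing, and $\pi(U)\le(\Phi-1)_+$ by comparison with a steady state. Along a sequence of times at which the dissipation tends to zero, $U^m$ is bounded in $H^1$. A subsequence thus converges in $L^m$ to some $U_\infty$ of mass one with $\nabla U_\infty^m=U_\infty\nabla\Phi$. This relation shows that $U_\infty$ is radially non-increasing, and then that $\pi(U_\infty)=(\Phi-\text{const})_+$. Hence $U_\infty$ minimizes the convex functional $\mathcal G$ among probability densities, and $\mathcal G[U(s)]<0$ for all $s$ larger than some $s_1$.

Now solve \eqref{sys} with $u_0=\mu^{-\alpha}U_0(\cdot/\mu)$, $v_0=\mu^{4-\alpha}\Phi(\cdot/\mu)$ and $w_0=0$, for small $\mu>0$. Then $M=\mu^{d-\alpha}$ and $\|u_0\|_m^m<\mu^{d-m\alpha}Z_1=Z_M$. The functions
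\[
(\hat u,\hat v,\hat w)(s,x):=(\mu^\alpha u,\mu^{\alpha-4}v,\mu^{\alpha-2}w)(\mu^{\alpha-2}s,\mu x)
\]
solve the first equation of \eqref{sys}, together with
\[
\partial_s\hat v=\mu^{\alpha-4}(\Delta\hat v-\mu^2\hat v+\hat w),\qquad\partial_s\hat w=\mu^{\alpha-4}(\Delta\hat w-\mu^2\hat w+\hat u).
\]
On $[0,s_1+1]$, the contribution of $\hat u$ to $\|\hat v\|_{W^{2,p}}+\|\hat w\|_p$ is at most $C\mu^{\alpha-4}\sup\|\hat u\|_p$ for $p\in\{2,\infty\}$. By \eqref{linf} and a continuity argument, $\hat u$ exists and is uniformly bounded on this interval for small $\mu$. Moreover, $\hat v\to\Phi$ in $H^2$ and $\hat w\to0$ in $L^2$ as $\mu\to0$, uniformly in $s$. By \eqref{stab}, $\cW(\hat u,U)\to0$. By \eqref{lp}, $\hat u^m$ is bounded in $L^2((0,s_1+1),H^1)$. Hence, for some $s\in(s_1,s_1+1)$ and along a sequence $\mu\to0$, we have $\hat u(s)\to U(s)$ in $L^m$, and so
\[
\mu^{m\alpha-d}\cL(\mu^{\alpha-2}s)\to\mathcal G[U(s)]<0 .
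\]
The last statement of Theorem~\ref{thm.main} gives $\Tm<\infty$ for small $\mu$ in this sequence.\qed

\appendix
\section{Small vector fields which dilate thin sets}

In this appendix, constants depend only on $d$.

\begin{lemma}\label{lem.A1}
Let $\Omega$ be a finite union of open balls, $n_\rho$ of which have radius $\rho$. Let $j\in\{1,\dots,d\}$ and $\e\in(0,1)$. There is a Lipschitz field $\xi$ on $\R^d$, smooth in $\Omega$, such that
\[
\|\xi\|_\infty\le\frac C\e\sum_\rho\rho\,n_\rho^{1/(d+1-j)},\qquad\nabla\xi=H+O(\e),
\]
where $H$ is symmetric and $0\le H\le\Id$. In $\Omega$, $\tr H\ge j(1-\e)$ and $|\nabla^{1+i}\xi|\le C(\e\operatorname{dist}(\cdot,\Omega^c))^{-i}$ for $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $x_{\rho,i}$ be the centers, $n:=d+1-j$, and $R_\rho:=C_2\e^{-1}\rho\,n_\rho^{1/n}$ with $C_2$ large. Let $\varphi\in C_c^\infty(B(0,1))$ be a probability density.

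\medskip\noindent\textbf{Step 1.} Consider arbitrary points $\mathbf y=(y_{\rho,i})$. For each radius $\rho$, let $f_\rho$ be the average of the uniform probability densities on the balls $B(y_{\rho,i},2\rho)$. By Brenier's theorem \cite[Theorem~2.12]{Vil}, there is a unique convex function $\psi$ on $B(0,R_\rho)$ with $\psi(0)=0$ whose gradient pushes the uniform probability measure to $f_\rho$. By uniqueness and the Arzel\`a-Ascoli theorem, $\psi$ depends continuously on $\mathbf y$ in the uniform norm. The function
\[
\psi^*(y):=\sup_{|p|<R_\rho}\{p\cdot y-\psi(p)\}
\]
is convex and $R_\rho$-Lipschitz on $\R^d$, and its gradient is the inverse transport map. By the Jacobian equation \cite[Theorem~4.8]{Vil}, the absolutely continuous part of its Hessian has determinant $|B(0,R_\rho)|f_\rho$ a.e.\ on $\{f_\rho>0\}$. Let $\phi_\rho:=\psi^**\rho^{-d}\varphi(\cdot/\rho)$. Since $\det^{1/d}$ is concave and monotone on non-negative matrices,
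\[
0\le\nabla^2\phi_\rho\le\frac{CR_\rho}\rho\,\Id\ \text{ in }\R^d,\qquad\det\nabla^2\phi_\rho\ge\frac1{n_\rho}\Big(\frac{R_\rho}{2\rho}\Big)^d\ \text{ in }\bigcup_iB(y_{\rho,i},\rho).
\]
In these balls, the product of the $n$ smallest eigenvalues is thus at least $c(R_\rho/\rho)^n/n_\rho$. For $C_2$ large, the $j$ largest eigenvalues are at least $1/\e$. The same is then true of $\phi_{\mathbf y}:=\sum_\rho\phi_\rho$ in every ball $B(y_{\rho,i},\rho)$.

\medskip\noindent\textbf{Step 2.} The map $\mathbf y\mapsto(x_{\rho,i}-\nabla\phi_{\mathbf y}(y_{\rho,i}))_{\rho,i}$ is continuous and bounded. By Brouwer's theorem it has a fixed point $\mathbf y$, and we set $\phi:=\phi_{\mathbf y}$. The map $\Pi:=(\mathrm{id}+\nabla\phi)^{-1}$ is smooth and $1$-Lipschitz, and $\Pi(x_{\rho,i})=y_{\rho,i}$. It therefore maps $B(x_{\rho,i},\rho)$ into $B(y_{\rho,i},\rho)$. The field $\xi^0:=\mathrm{id}-\Pi=\nabla\phi\circ\Pi$ satisfies $|\xi^0|\le\sum_\rho R_\rho$ and
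\[
\nabla\xi^0=\big[\nabla^2\phi\,(\Id+\nabla^2\phi)^{-1}\big]\circ\Pi .
\]
Hence $\nabla\xi^0$ is symmetric, $0\le\nabla\xi^0\le\Id$, and $\dv\xi^0\ge j(1-\e)$ in $\Omega$.

\medskip\noindent\textbf{Step 3.} Let $\mathsf d$ be a regularized distance to $\Omega^c$ \cite[Chapter~VI]{Ste}. It is smooth in $\Omega$, with $c\operatorname{dist}(\cdot,\Omega^c)\le\mathsf d\le\operatorname{dist}(\cdot,\Omega^c)$ and $|\nabla^i\mathsf d|\le C\mathsf d^{1-i}$. Set
\[
\xi(x):=\int\xi^0(x-\e\mathsf d(x)z)\varphi(z)\,dz,\qquad H(x):=\int\nabla\xi^0(x-\e\mathsf d(x)z)\varphi(z)\,dz .
\]
Then $\nabla\xi(x)=\int\nabla\xi^0(x-\e\mathsf dz)(\Id-\e z\otimes\nabla\mathsf d)\varphi(z)\,dz=H(x)+O(\e)$, and $H$ has the stated properties. The higher order bounds follow by writing this integral in the variable $x-\e\mathsf dz$ and differentiating the kernel.
\end{proof}

The second construction uses the one-dimensional Wasserstein projection onto the densities bounded by $1/r$.

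\begin{lemma}\label{lem.A2}
Let $r>0$. To each non-negative measure $\nu$ on $\R$ with mass $M$ and finite second moment one can associate a function $\xi_\nu:\R\to[0,rM]$ with $0\le\xi_\nu'\le1$, in such a way that
\[
\|\xi_\nu-\xi_{\tilde\nu}\|_{L^2(\R)}^2\le r\cW^2(\nu,\tilde\nu).
\]
Moreover, for every $x\in\R$, either $\xi_\nu'=1$ near $x$, or $\nu([x-\rho,x+\rho])\le4\rho/r$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Let $\mathsf X\in L^2(0,M)$ be the quantile function of $\nu$. Let $\mathsf Y$ be its projection onto the closed convex set of functions for which $\mathsf Y(s)-rs$ is non-decreasing. By the description of this projection through convex envelopes \cite[Section~3]{NS}, $\Theta(s):=\int_0^s(\mathsf X-\mathsf Y)$ is non-negative and vanishes at $0$ and $M$, and $\mathsf Y(s)-rs$ is locally constant on $\{\Theta>0\}$. Set $F(x):=|\{\mathsf Y\le x\}|$ and $\xi_\nu:=rF$. This function is non-decreasing and $1$-Lipschitz. For two measures,
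\begin{align*}
\int_\R(F-\tilde F)_+^2\,dx&=2\iint_{s<s'}\big(\tilde{\mathsf Y}(s)-\mathsf Y(s')\big)_+\,dsds'\\
&\le2\iint_{s<s'}\big(\tilde{\mathsf Y}(s)-\mathsf Y(s)-r(s'-s)\big)_+\,dsds'\le\frac1r\int_0^M(\tilde{\mathsf Y}-\mathsf Y)_+^2\,ds .
\end{align*}
The first claim follows, because $\|\mathsf Y-\tilde{\mathsf Y}\|_2\le\|\mathsf X-\tilde{\mathsf X}\|_2=\cW(\nu,\tilde\nu)$.

Let $x\in\R$ and $s:=F(x)$. If $\Theta(s)>0$, then $\mathsf Y$ is affine with slope $r$ near $s$, so $\xi_\nu'=1$ near $x$. Assume that $\Theta(s)=0$, and let $s':=\nu((-\infty,x+\rho])$. If $s'>s$, then $\mathsf Y(\sigma)\ge x+r(\sigma-s)$ for $\sigma>s$ gives
\[
\rho(s'-s)\ge\int_s^{s'}(\mathsf X-x)\ge\int_s^{s'}(\mathsf Y-x)\ge\frac r2(s'-s)^2 .
\]
Thus $s'\le s+2\rho/r$. In the same way $\nu((-\infty,x-\rho))\ge s-2\rho/r$, which completes the proof.
\end{proof}

\end{document}
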